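\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{The optimal escape rate of Brownian motion\\ under a volume growth bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best upper rate function that a bound on volume growth implies for Brownian motion on a complete Riemannian manifold. For every bound tending to infinity and satisfying Grigor'yan's condition, our rate is optimal up to a factor $1+o(1)$ in time. It has a second order correction governed by Kolmogorov's integral test. In particular, the term $\ln\ln r$ in the theorem of Hsu and Qin can be deleted and their constant replaced by $1+\eps$. The main step is an $L^p$ estimate, with $p$ large, for the probability of crossing an expanding geodesic sphere.
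\end{abstract}

\section{Introduction}\label{intro}

Let $M$ be a connected, noncompact, geodesically complete Riemannian manifold with a base point $o$. We write $r(x)=d(o,x)$ and denote by $|B(R)|$ the volume of the ball $B(R)=\{r<R\}$. Brownian motion $X$ is the minimal diffusion generated by $\frac12\Delta$; its law from $x$ is $\PP_x$ and its lifetime is $\zeta$. The manifold is called stochastically complete when $\zeta=\infty$ almost surely. By a theorem of Grigor'yan \cite{G86}, this is the case whenever
\begin{equation}\label{phione}
\phi_1(R)=\int_0^R\frac{r\,dr}{\ln(e+|B(r)|)}
\end{equation}
tends to infinity with $R$.

The quantitative form of the problem concerns the radial process $r_t=r(X_t)$, or equivalently the times $\tau_R=\inf\{t:r_t\ge R\}$. A nondecreasing function $\psi$ is an \emph{upper rate function} if, for every $x\in M$,
\[
\PP_x\{\zeta=\infty\text{ and } r_t\le\psi(t)\text{ for all large }t\}=1 .
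\]
Such functions were derived from particular volume bounds by Takeda \cite{T89}, Grigor'yan and Kelbert \cite{GK98} and Grigor'yan \cite{G99}. For polynomial growth the order is $\sqrt{t\ln t}$, and Grigor'yan and Kelbert \cite{GK00} showed that this order can occur. On Cartan--Hadamard manifolds, Grigor'yan and Hsu \cite{GH} proved that the inverse of $\phi_1$ is an upper rate function up to constants. For an arbitrary complete manifold, Hsu and Qin \cite{HQ} obtained the upper rate function $C\psi(Ct)$, where $\psi$ is the inverse of
\[
R\mapsto\int_6^R\frac{r\,dr}{\ln|B(r)|+\ln\ln r}.
\]
Their theorem was carried over to local Dirichlet forms by Ouyang \cite{O} and to graphs by Huang and Shiozawa \cite{HS}. As far as we know, it is still the best general result.

Exact constants are known in two related settings. On hyperbolic space, the upper rate functions are described by Kolmogorov's test; see Shiozawa \cite{S}. For random walks on weighted graphs, Vir\'ag \cite{V} proved asymptotically sharp lower bounds for the hitting time of a set in terms of its distance and weight, the extremal graphs being essentially paths. He deduced explicit escape constants when the weights of spheres grow polynomially or exponentially. His work is the closest precedent for the constants found here.

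Our aim is to find the optimal rate for every volume bound. Suppose that $|B(r)|\le Ce^{L(r)}$, where $L$ is positive, nondecreasing and unbounded. Let $G_R$ be the largest convex function on $[0,R]$ that vanishes at $0$ and lies below $L$, and put
\[
\Phi_L(R)=\int_0^R\frac{2\,dr}{G_R'(r)} .
\]
This function is unbounded exactly when $\int^\infty r\,dr/L(r)=\infty$. In that case we show in Theorem \ref{main} that
\begin{equation}\label{first}
\liminf_{R\to\infty}\frac{\tau_R}{\Phi_L(R)}\ge1\qquad\text{almost surely.}
\end{equation}
In Theorem \ref{sharp} we construct, for \emph{every} such $L$ and in every dimension $n\ge2$, a manifold on which equality holds. Theorem \ref{main} also gives a second order term: almost surely,
\begin{equation}\label{second}
\tau_R\ge\Phi_{L+2\omega(L)\sqrt L}(R)-O(1)\qquad\text{provided that}\quad\int_1^\infty\omega(s)e^{-\omega(s)^2}\frac{ds}s<\infty,
\end{equation}
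where $\omega\ge1$ is nondecreasing. Hyperbolic space shows that this integral test is exact.

\begin{remark}
These results improve \cite[Theorem 4.1]{HQ} in three ways. First, the term $\ln\ln r$ is unnecessary: $\phi_1^{-1}((1+\eps)t)$ is an upper rate function whenever $\phi_1$ is unbounded (Corollary \ref{grig}). Contrary to the expectation expressed in \cite[Remark 1.1]{HQ}, slow volume growth therefore forces rates below $\sqrt{t\ln\ln t}$. For finite volume, the optimal statement is $r_t=o(\sqrt t)$. Second, we obtain the best constants. For instance, $|B(r)|\le Cr^D$ gives
\[
\limsup_{t\to\infty}\frac{r_t}{\sqrt{t\ln t}}\le\frac{\sqrt D}2,
\]
and $|B(r)|\le Ce^{cr^2}$ gives $r_t=O(e^{ct})$. Third, \eqref{second} contains a law of the iterated logarithm: $|B(r)|\le Ce^{cr}$ alone implies
\[
\limsup_{t\to\infty}\frac{r_t-ct/2}{\sqrt{2t\ln\ln t}}\le1 .
\]
\end{remark}

The arguments of \cite{GH,HQ} estimate the crossing times of dyadic annuli one at a time. This loses a constant factor, and in \cite{HQ} the summation over the annuli costs the term $\ln\ln r$. We treat the whole curve $t=\Phi(r)$ as a boundary in space-time and proceed in two steps. In the first, we use the convex minorants to build subsolutions of a Hamilton--Jacobi inequality in the region bounded by this curve (Lemma \ref{weight}). In the second, we use them as weights in an $L^p$ integrated maximum principle (Proposition \ref{basic}). Weighted estimates of this type are classical; see Davies \cite{D} and Grigor'yan \cite{G94}. Here the sharp constant comes from letting $p\to\infty$. The resulting bound is a single integral over the manifold, which does not depend on the number of annuli crossed. The final summation follows the usual proof of Kolmogorov's test \cite{IM}.

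\section{Minimal crossing time}\label{minimal}

By a \emph{growth function} we mean a nondecreasing, locally Lipschitz function $F:[0,\infty)\to(0,\infty)$. Integration in geodesic polar coordinates shows that $\ln(e+|B(r)|)$ is one.

Fix a growth function $F$ and $R>0$. Let $G_R$ be the largest convex function on $[0,R]$ with $G_R(0)\le0$ and $G_R\le F$. Put $m=\min_{0<r\le R}F(r)/r>0$, and let $K$ be the larger of $F(R)/R$ and the Lipschitz constant of $F$ on $[0,R]$. The affine functions $mr$ and $F(R)-K(R-r)$ both lie below $G_R$. Hence $G_R(0)=0$, $G_R(R)=F(R)$, and the right derivative $g_R$ of $G_R$ satisfies
\begin{equation}\label{slopes}
m\le g_R\le K .
\end{equation}
We extend $g_R$ to $[R,\infty)$ by the constant $g_R(R-)$ and define
\[
\Phi_F(R)=\int_0^R\frac{2\,dr}{g_R(r)},\qquad\Phi_F(0)=0 .
\]

Let $C_R=\{\rho\in(0,R]:G_R(\rho)=F(\rho)\}$ be the contact set. By maximality, $G_R$ is affine on each interval disjoint from $C_R$. Thus $g_R$ increases only on $C_R$. Moreover,
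\begin{equation}\label{consistent}
G_\rho=G_R\ \text{ on }[0,\rho],\qquad\text{and so}\qquad\Phi_F(\rho)=\int_0^\rho\frac{2\,dr}{g_R(r)},\qquad\rho\in C_R .
\end{equation}
Indeed, $G_\rho\ge G_R$ on $[0,\rho]$ with equality at $\rho$. The function equal to $G_\rho$ on $[0,\rho]$ and to $G_R$ on $[\rho,R]$ is therefore convex, and it cannot exceed $G_R$.

Call a positive measurable function $h$ on $[0,R]$ \emph{admissible for $F$} if $\int_0^rh\le F(r)$ for all $r\le R$. The function $g_R$ is admissible.

\begin{lemma}\label{phi}
Let $F$ and $F_1$ be growth functions.
\begin{enumerate}
\item[(1)] $\Phi_F(R)$ is the minimum of $\int_0^R2\,dr/h(r)$ over all admissible $h$. In particular, $\Phi_F\ge\Phi_{F_1}$ if $F\le F_1$.
\item[(2)] $\Phi_F$ is continuous and strictly increasing. Its inverse $\Psi_F$ is locally Lipschitz on $(0,\Phi_F(\infty))$.
\item[(3)] If $F(r)\le cF_1(r)$ for all large $r$, then $\Phi_{F_1}\le c\,\Phi_F+O(1)$.
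\item[(4)] $\Phi_F(R)\ge2R^2/F(R)$, and
\[
\int_0^R\frac{r\,dr}{F(r)}\le\Phi_F(R)\le4\int_0^R\frac{r\,dr}{F(r)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=g_R$.

(1) Let $h$ be admissible and $A(r)=\int_0^r(h-g)$. Then $A\le0$ on $C_R$, and $R\in C_R$. The measure $d(g^{-2})$ is nonpositive and carried by $C_R$. By convexity of $y\mapsto1/y$ and integration by parts,
\[
\int_0^R\Bigl(\frac1h-\frac1g\Bigr)dr\ge-\int_0^Rg^{-2}\,dA=-\frac{A(R)}{g(R)^2}+\int_{(0,R)}A\,d(g^{-2})\ge0 .
\]

(2) Let $R<R'$. The restriction of $g_{R'}$ is admissible on $[0,R]$, and $(R/R')\,g(rR/R')$ is admissible on $[0,R']$. By (1),
\[
\Phi_F(R)+\frac{2(R'-R)}{g_{R'}(R')}\le\Phi_F(R')\le\Bigl(\frac{R'}R\Bigr)^2\Phi_F(R).
\]
The constant $F(0)/R$ is admissible, so $\Phi_F(R)\le2R^2/F(0)$. These inequalities and \eqref{slopes} prove the claim.

(3) Suppose that $F\le cF_1$ on $[r_0,\infty)$, with $r_0>0$. Take $h=\min\{g/c,F_1(0)/r_0\}$ on $[0,r_0)$ and $h=g/c$ afterwards. This function is admissible for $F_1$, so $\Phi_{F_1}(R)\le c\,\Phi_F(R)+2r_0^2/F_1(0)$.

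(4) The first bound is the Cauchy--Schwarz inequality $R^2\le\int_0^Rg\int_0^R1/g$. The second is a classical inequality of Hardy type. From $(r^2/2)^2\le G_R(r)\int_0^rs^2ds/g(s)$ we get
\[
\int_0^R\frac{r\,dr}{F(r)}\le\int_0^R\frac4{r^3}\int_0^r\frac{s^2\,ds}{g(s)}\,dr\le\int_0^R\frac{2\,ds}{g(s)} .
\]
For the last bound, define $h$ by $1/h(s)=s/F(s)+\int_s^Rdy/F(y)$. If $s\le r\le R$, then $1/h(s)\ge r/F(r)$, so $h$ is admissible. Finally, $\int_0^R2/h=4\int_0^Rr\,dr/F(r)$.
\end{proof}

Two cases are explicit. If $F(r)/r$ is nonincreasing, in particular if $F$ is concave, then $G_R$ is linear and
\begin{equation}\label{concave}
\Phi_F(R)=\frac{2R^2}{F(R)} .
\end{equation}
If $F$ is convex and $F(r)/r\to\infty$, let $r_*$ minimize $F(r)/r$. For $R\ge r_*$, the function $G_R$ is linear on $[0,r_*]$ and equal to $F$ on $[r_*,R]$. Hence
\begin{equation}\label{convex}
\Phi_F(R)=\frac{2r_*^2}{F(r_*)}+\int_{r_*}^R\frac{2\,dr}{F'(r)} .
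\end{equation}

\section{Basic estimates on crossing probabilities}\label{estimates}

In this section $F$ is a growth function with $\Phi_F(\infty)=\infty$. We write $\Phi=\Phi_F$ and $\Psi=\Psi_F$, and estimate the probability of leaving the region
\[
\mathcal D=\{(x,t)\in M\times(0,\infty):r(x)<\Psi(t)\} .
\]
Our weights are built from the functions
\[
S_R(x,t)=2\int_0^{r(x)}g_R(y)\,dy-\frac12\int_0^tg_R(\Psi(s))^2\,ds,\qquad R>0 .
\]
They are Lipschitz on $M\times[0,\infty)$ and decreasing in $t$.

\begin{lemma}\label{weight}
For every $R>0$:
\begin{enumerate}
\item[(1)] $\partial_tS_R+\frac18|\nabla S_R|^2\le0$ almost everywhere in $\mathcal D$;
\item[(2)] $S_R(x,\Phi(R))=F(R)$ if $r(x)=R$;
\item[(3)] $S_R(x,t)\le2\rho^2/(t-\Phi(\rho))$ if $r(x)\le\rho$ and $t>\Phi(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=g_R$. The function $g$ is nondecreasing and $r$ is $1$-Lipschitz. Almost everywhere in $\mathcal D$ we therefore have $|\nabla S_R|\le2g(\Psi(t))$ and $\partial_tS_R=-\frac12g(\Psi(t))^2$. This gives (1).

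The function $A(r)=\Phi(r)-\int_0^r2/g$ is continuous and of bounded variation. By \eqref{consistent} it vanishes on $\{0\}\cup C_R$. Since $d(g^2)$ is carried by $C_R$, integration by parts gives $\int_0^Rg^2\,dA=0$. Hence
\[
\int_0^{\Phi(R)}g(\Psi(s))^2\,ds=\int_0^Rg^2\,d\Phi=2\int_0^Rg=2F(R),
\]
and (2) follows.

Under the conditions of (3), $S_R(x,t)\le2\rho\,g(\rho)-\frac12g(\rho)^2(t-\Phi(\rho))$. We conclude by maximizing over the value of $g(\rho)$.
\end{proof}

We need the integrated maximum principle in two forms. For $p\ge2$ and a Lipschitz function $\eta(x,t)\ge0$, put
\[
\theta=1-\frac1p,\qquad Q(\eta)=\frac1{2\theta}|\nabla\eta|^2-\partial_t(\eta^2).
\]
We denote by $P^\Omega_t$ the semigroup of Brownian motion killed on leaving an open set $\Omega$.

\begin{lemma}\label{imp}
Let $p\ge2$ and $t_1<t_2$.
\begin{enumerate}
\item[(1)] Let $\psi$ be positive and continuous on $[t_1,t_2]$, and set
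\[
w(x,t)=\PP_x\{r_{s-t}\ge\psi(s)\text{ for some }s\in[t,t_2]\}.
\]
If $\eta$ has compact support contained in $\{(x,t):t_1\le t\le t_2,\ r(x)<\psi(t)\}$, then
\[
\int_Mw(x,t_1)^p\,\eta(x,t_1)^2\,dx\le\int_{t_1}^{t_2}\!\!\int_MQ(\eta)^+\,dx\,dt .
\]
\item[(2)] Let $\Omega$ be a ball, and suppose that $Q(\eta)\le0$ almost everywhere in $\Omega\times[t_1,t_2]$. If $0\le f\le1$, then
\[
\int_\Omega\bigl(P^\Omega_{t_2-t_1}f\bigr)^p\,\eta(\cdot,t_1)^2\,dx\le\int_\Omega f^p\,\eta(\cdot,t_2)^2\,dx .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), let $u=w$, after extending $\psi$ continuously to the left of $t_1$. By the strong Markov property and interior parabolic regularity, $u$ is a smooth solution of
\begin{equation}\label{backward}
\partial_tu+\tfrac12\Delta u=0
\end{equation}
in $\{r(x)<\psi(t),\ t<t_2\}$. As $t\uparrow t_2$, we have $u(x,t)\to0$ for every $x\in B(\psi(t_2))$.

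In case (2), let $u(\cdot,t)=P^\Omega_{t_2-t}f$. For $t<t_2$ this function belongs to $H^1_0(\Omega)$, is continuously differentiable in $t$ with values in $L^2(\Omega)$, and solves \eqref{backward}. It tends to $f$ in $L^2(\Omega)$ as $t\uparrow t_2$.

In both cases $0\le u\le1$, and $u^{p-1}\eta^2$ is a legitimate test function. The function $I(t)=\int u^p\eta^2dx$ is locally Lipschitz on $[t_1,t_2)$, and for almost every $t$,
\begin{align*}
I'(t)&=\frac{p(p-1)}2\int u^{p-2}|\nabla u|^2\eta^2+p\int u^{p-1}\eta\,\langle\nabla u,\nabla\eta\rangle+\int u^p\,\partial_t(\eta^2)\\
&\ge-\frac p{2(p-1)}\int u^p|\nabla\eta|^2+\int u^p\,\partial_t(\eta^2)=-\int u^p\,Q(\eta).
\end{align*}
Integrating over $[t_1,t_2)$ proves both statements.
\end{proof}

The following estimate is the heart of the paper.

\begin{proposition}\label{basic}
Let $0<\rho<R_0\le R_1<R_2$ and $t_i=\Phi(R_i)$. Define
\[
\sigma=\inf\{t\ge t_0:r_{t-t_0}\ge\Psi(t)\}.
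\]
Then, for every $p\ge2$,
\[
\int_{B(\rho)}\PP_x\{t_1<\sigma\le t_2\}^p\,dx\le60\exp\Bigl(\frac{2\rho^2}{t_0-\Phi(\rho)}\Bigr)\int_{B(R_2)}e^{-\theta F(r(x)\vee R_1)}\,dx .
\]
\end{proposition}

\begin{proof}
The set $\Gamma=\{(x,t):t_1\le t\le t_2,\ r(x)=\Psi(t)\}$ is compact. By Lemma \ref{weight}(2), there is a maximum $S$ of finitely many functions $S_R$ such that
\[
S(x,t)>F(\Psi(t))-1\qquad\text{on }\Gamma .
\]
At almost every point, the derivatives of $S$ are those of one of these functions. Thus $S$ inherits properties (1) and (3) of Lemma \ref{weight}. Put
\[
a(x,t)=e^{-\theta S(x,t)/2},\qquad b(t)=e^{-\theta(F(\Psi(t))-1)/2},\qquad b_*(x)=e^{-\theta(F(r(x)\vee R_1)-1)/2}.
\]
Then $a$ is increasing in $t$, $b$ is nonincreasing and Lipschitz on $[t_1,t_2]$, and
\begin{equation}\label{Qa}
Q(a)=\theta a^2\Bigl(\frac18|\nabla S|^2+\partial_tS\Bigr)\le0\qquad\text{almost everywhere in }\mathcal D .
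\end{equation}

We first treat the time interval $[t_1,t_2]$. For these times, define
\[
\eta=\min\{a,\,2(a-b)^+\}\ \text{ in }\mathcal D,\qquad\eta=0\ \text{ outside }\mathcal D .
\]
Since $a<b$ near $\Gamma$, this is a Lipschitz function with compact support in $\mathcal D$. Where $a\ge2b$ we have $\eta=a$, and where $a\le b$ we have $\eta=0$. So $Q(\eta)\le0$ almost everywhere on these two sets. Where $b<a<2b$, the inequalities \eqref{Qa} and $b'\le0$ give
\[
Q(\eta)=\frac2\theta|\nabla a|^2-8(a-b)(\partial_ta-b')\le8a\,\partial_ta-8(a-b)\,\partial_ta\le8a\,\partial_ta .
\]
If $(x,t)\in\mathcal D$ and $t\ge t_1$, then $b(t)\le b_*(x)$. Therefore $Q(\eta)^+\le4\,\partial_t\bigl(\min\{a,2b_*\}^2\bigr)$ almost everywhere, and
\[
\int_{t_1}^{t_2}Q(\eta)^+\,dt\le16\,b_*(x)^2\qquad\text{for almost every }x .
\]
The left-hand side vanishes outside $B(R_2)$. At time $t_1$ we have $a^2\le\eta^2+4b_*^2$ on $B(R_1)$. Let $w$ be the function in Lemma \ref{imp}(1) for $\psi=\Psi$. That lemma now yields
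\begin{equation}\label{late}
\int_{B(R_1)}w(\cdot,t_1)^p\,a(\cdot,t_1)^2\,dx\le20\int_{B(R_2)}b_*^2\,dx\le60\int_{B(R_2)}e^{-\theta F(r(x)\vee R_1)}\,dx .
\end{equation}

Next we go back from $t_1$ to $t_0$. By the Markov property,
\[
\PP_x\{t_1<\sigma\le t_2\}=\EE_x\bigl[w(X_{t_1-t_0},t_1);\ \sigma>t_1\bigr].
\]
We claim that
\begin{equation}\label{early}
\int_{B(R_0)}\PP_x\{t_1<\sigma\le t_2\}^p\,a(x,t_0)^2\,dx\le\int_{B(R_1)}w(\cdot,t_1)^p\,a(\cdot,t_1)^2\,dx .
\end{equation}
This is clear if $t_0=t_1$. Otherwise, fix $N\ge1$ and let
\[
\delta=\frac{t_1-t_0}N,\qquad T_j=t_0+j\delta,\qquad\Omega_j=B(\Psi(T_j)),\qquad0\le j\le N .
\]
Define $u_N=w(\cdot,t_1)$ on $\Omega_N=B(R_1)$, and recursively $u_j=P^{\Omega_j}_\delta u_{j+1}$ on $\Omega_j\subset\Omega_{j+1}$. The cylinder $\Omega_j\times[T_j,T_{j+1}]$ lies in $\mathcal D$. By \eqref{Qa} and Lemma \ref{imp}(2), the integrals $\int_{\Omega_j}u_j^p\,a(\cdot,T_j)^2dx$ are nondecreasing in $j$. Hence \eqref{early} holds with $u_0$ in place of the probability.

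Now $u_0(x)$ is the expectation of $w(X_{t_1-t_0},t_1)$ on the event that $X_{t-t_0}\in\Omega_j$ for all $t\in[T_j,T_{j+1}]$ and all $j<N$. A path with $\sigma>t_1$ belongs to this event for all large $N$, because $\Psi(t)-r_{t-t_0}$ has a positive minimum on $[t_0,t_1]$. Letting $N\to\infty$ and using Fatou's lemma twice, we obtain \eqref{early}.

Finally, Lemma \ref{weight}(3) gives $a(x,t_0)^2\ge\exp(-2\rho^2/(t_0-\Phi(\rho)))$ on $B(\rho)$. Together with \eqref{late} and \eqref{early}, this proves the proposition.
\end{proof}

\section{Upper rate function}\label{rate}

The estimates above are averaged over the starting point. The following observation removes the average.

\begin{lemma}\label{point}
Let $\psi$ be continuous, nondecreasing and unbounded. Suppose that, for every $\rho>0$,
\[
\inf_{T>0}\int_{B(\rho)}\PP_x\{r_t\ge\psi(t+T)\text{ for some }t<\zeta\}\,dx=0 .
\]
Then, for every $x$, $\PP_x$-almost surely $\zeta=\infty$ and there is a $T$ such that $r_t<\psi(t+T)$ for all $t\ge0$.
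\end{lemma}

\begin{proof}
Let $H$ be the event in the conclusion. Since $M$ is complete, $r_t$ is unbounded on an exploding path. The hypothesis therefore gives $\PP_y(H)=1$ for almost every $y$. If $\zeta>s$ and the path shifted by $s$ belongs to $H$, then so does the original path. For $s>0$ the law of $X_s$ has a density, so $\PP_x(H)\ge\PP_x\{\zeta>s\}$. Now let $s\downarrow0$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a complete Riemannian manifold such that $|B(r)|\le C_0e^{L(r)}$ for all $r$, where $L$ is a growth function satisfying
\begin{equation}\label{hyp}
L(\infty)=\infty,\qquad\int_0^\infty\frac{r\,dr}{L(r)}=\infty .
\end{equation}
Then the following statements hold for every $x\in M$.
\begin{enumerate}
\item[(1)] $\PP_x$-almost surely,
\[
\liminf_{R\to\infty}\frac{\tau_R}{\Phi_L(R)}\ge1 ,
\]
and $\Psi_L((1+\eps)t)$ is an upper rate function for every $\eps>0$.
\item[(2)] Let $\omega:(0,\infty)\to[1,\infty)$ be nondecreasing and locally Lipschitz, with
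\begin{equation}\label{kolm}
\int_1^\infty\omega(s)\,e^{-\omega(s)^2}\,\frac{ds}s<\infty ,
\end{equation}
and let $F=L+2\omega(L)\sqrt L$. Then $\PP_x$-almost surely there is a finite $T$ such that
\[
\tau_R\ge\Phi_F(R)-T\qquad\text{for all }R .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). The function $\omega_*(s)=\max\{1,s^{1/6}\}$ satisfies \eqref{kolm}, and hence so does $\min\{\omega,\omega_*\}$. Decreasing $\omega$ increases $\Phi_F$, so we may assume that $\omega\le\omega_*$. Then $F/L\to1$ at infinity, and $\Phi_F(\infty)=\infty$ by Lemma \ref{phi}(4).

Let $s_1=\max\{8,L(0)+1\}$ and
\[
\omega_k=\omega(s_k),\qquad s_{k+1}=s_k\Bigl(1+\frac1{\omega_k}\Bigr)^2,\qquad R_k=\min\{r:L(r)=s_k\},\qquad t_k=\Phi_F(R_k).
\]
The sequence $s_k$ cannot have a finite limit, so $s_k$, $R_k$ and $t_k$ increase to infinity. On $[s_k,s_{k+1}]$ we have $\omega e^{-\omega^2}\ge\omega_ke^{-\omega_{k+1}^2}$, and $\ln(s_{k+1}/s_k)\ge1/\omega_k$. Thus \eqref{kolm} implies
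\begin{equation}\label{sum}
\sum_ke^{-\omega_k^2}<\infty .
\end{equation}

On the $k$th block we use the exponent
\[
p=p_k=\frac{\sqrt{s_k}}{\omega_k}\ge s_k^{1/3}\ge2 .
\]
For $s\in[s_k,s_{k+1}]$ we have $0\le\sqrt s/p-\omega_k\le1$ and $2\omega_k\sqrt s/p^2\le4\omega_k^3/\sqrt{s_k}\le4$. With $\theta=1-1/p$, it follows that
\[
\frac1p\Bigl[s-\theta\bigl(s+2\omega(s)\sqrt s\bigr)\Bigr]\le\Bigl(\frac{\sqrt s}p-\omega_k\Bigr)^2-\omega_k^2+\frac{2\omega_k\sqrt s}{p^2}\le5-\omega_k^2 .
\]
Taking $s=L(r\vee R_k)$, we obtain
\[
e^{-\theta F(r\vee R_k)}\le e^{p(5-\omega_k^2)}\,e^{-L(r)},\qquad r\le R_{k+1}.
\]
For each integer $j\ge1$, the set $\{x:L(r(x))<j\}$ has volume at most $C_0e^j$. Splitting $B(R_{k+1})$ into the layers $j-1\le L<j$ therefore gives
\begin{equation}\label{layers}
\int_{B(R_{k+1})}e^{-\theta F(r(x)\vee R_k)}\,dx\le eC_0(s_{k+1}+1)\,e^{p(5-\omega_k^2)} .
\end{equation}

Fix $\rho>0$. Take $m$ so large that $t_m\ge\Phi_F(\rho)+1$, and let
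\[
\sigma_m=\inf\{t\ge t_m:r_{t-t_m}\ge\Psi_F(t)\}.
\]
For $k\ge m$, apply Proposition \ref{basic} to the radii $R_m\le R_k<R_{k+1}$. By \eqref{layers} and Jensen's inequality,
\[
\frac1{|B(\rho)|}\int_{B(\rho)}\PP_x\{t_k<\sigma_m\le t_{k+1}\}\,dx\le\Bigl(\frac{60e^{2\rho^2+1}C_0(s_{k+1}+1)}{|B(\rho)|}\Bigr)^{1/p_k}e^{5-\omega_k^2}\le Ce^{-\omega_k^2}.
\]
Here $C$ is independent of $k$ and $m$, because $s_{k+1}\le4s_k$ and $p_k\ge s_k^{1/3}$. A path starting in $B(\rho)$ has $\sigma_m>t_m$. Summing over $k\ge m$ and using \eqref{sum}, we find that
\[
\int_{B(\rho)}\PP_x\{\sigma_m<\infty\}\,dx\longrightarrow0\qquad(m\to\infty).
\]
By Lemma \ref{point}, almost surely $\zeta=\infty$ and there is a $T$ with $\Phi_F(r_t)<t+T$ for all $t$. Taking $t=\tau_R$ proves (2).

For (1), take $\omega=\omega_*$. By Lemma \ref{phi}(3), $\Phi_L\le(1+\eps)\Phi_F+O(1)$ for every $\eps>0$. Hence, almost surely, $\Phi_L(r_t)\le(1+\eps)t+O(1)$ for every $\eps>0$. Both assertions of (1) follow.
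\end{proof}

Theorem \ref{main} requires $L$ to be unbounded. The bounded case has its own answer.

\begin{proposition}\label{finite}
If $M$ has finite volume, then $r_t/\sqrt t\to0$, $\PP_x$-almost surely, for every $x$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. We apply Lemma \ref{imp}(1) on an interval $[T,T']$, $T>0$, with $p=2$, $\psi(t)=\sqrt{\eps t}$ and
\[
\eta(x,t)=\min\Bigl\{1,\Bigl(2-\frac{4r(x)^2}{\eps t}\Bigr)^+\Bigr\}.
\]
Since $\partial_t\eta\ge0$, we have $Q(\eta)\le|\nabla\eta|^2$. This is at most $64r^2/(\eps t)^2$ when $2r^2/\eps\le t\le4r^2/\eps$, and is zero otherwise. So $\int_T^{T'}Q(\eta)^+dt$ is at most $16/\eps$, and it vanishes on $B_T=B(\sqrt{\eps T}/2)$. On this ball $\eta(\cdot,T)=1$. Letting $T'\to\infty$, we obtain
\[
\int_{B_T}\PP_x\bigl\{r_t\ge\sqrt{\eps(t+T)}\text{ for some }t\bigr\}^2\,dx\le\frac{16}\eps\,|M\setminus B_T| .
\]
The right-hand side tends to $0$ as $T\to\infty$. By Lemma \ref{point}, $\limsup r_t^2/t\le\eps$ almost surely.
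\end{proof}

\begin{corollary}\label{grig}
Let $M$ be a complete Riemannian manifold for which the function $\phi_1$ in \eqref{phione} is unbounded. Then $\phi_1^{-1}((1+\eps)t)$ is an upper rate function for every $\eps>0$.
\end{corollary}

\begin{proof}
If $M$ has infinite volume, apply Theorem \ref{main}(1) with $L(r)=\ln(e+|B(r)|)$. By Lemma \ref{phi}(4), $\Phi_L\ge\phi_1$. If $M$ has finite volume, use Proposition \ref{finite} and $\phi_1^{-1}(t)\ge\sqrt{2t}$.
\end{proof}

For exponential volume growth, the second part of Theorem \ref{main} takes a familiar form.

\begin{corollary}\label{expo}
Suppose that $|B(r)|\le Ce^{cr}$ with $c>0$. Let $\varphi:(0,\infty)\to[2,\infty)$ be nondecreasing and locally Lipschitz, with
\begin{equation}\label{ktest}
\int_1^\infty\varphi(t)\,e^{-\varphi(t)^2/2}\,\frac{dt}t<\infty .
\end{equation}
Then $ct/2+\sqrt t\,\varphi(t)$ is an upper rate function. In particular, so is $ct/2+\sqrt{(2+\eps)\,t\ln\ln t}$ for every $\eps>0$.
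\end{corollary}

\begin{proof}
Let $L=1+cr$. Consider any nondecreasing $\omega\ge1$, with $\omega(s)\le s^{1/6}$ for large $s$, for which the conclusion of Theorem \ref{main}(2) holds. By Lemma \ref{phi}(4), $2r_t^2\le(t+T)F(r_t)$, that is,
\[
r_t\le\frac{t+T}2\Bigl(c+\frac1{r_t}+\frac{2\omega(1+cr_t)\sqrt{1+cr_t}}{r_t}\Bigr).
\]
Suppose that $t$ is large and $r_t\ge ct/2$. The bracket is then $c+o(1)$, so $1+cr_t\le c^2t$. Also $\sqrt{1+cr_t}/r_t\le\sqrt{2/t}\,(1+O(1/t))$. We conclude that
\begin{equation}\label{linear}
r_t\le\frac{ct}2+\sqrt{2t}\,\omega(c^2t)+O(1).
\end{equation}
This inequality is trivial at the times when $r_t<ct/2$.

Replacing $\varphi$ by $\min\{\varphi,\max\{2,t^{1/7}\}\}$, we may assume that $\varphi(t)\le t^{1/7}$ for large $t$. Define $\omega$ by $\sqrt2\,\omega(c^2t)=\varphi(t)-1/\varphi(t)$. Then \eqref{ktest} implies \eqref{kolm}, so \eqref{linear} holds almost surely. The term $O(1)$ is absorbed by $\sqrt t/\varphi(t)\to\infty$.
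\end{proof}

\section{Fastest manifolds}\label{fastest}

Our examples are model manifolds, that is, $\mathbb R^n$ with a complete rotationally symmetric metric centered at $o$. On such a manifold the mean exit time has the form minimized in Lemma \ref{phi}(1).

\begin{lemma}\label{model}
Let $n\ge2$. Let $h$ be a positive, piecewise monotone function on $[1,\infty)$ such that $h$ and $1/h$ are locally bounded. There is an $n$-dimensional model manifold such that, for all $R\ge1$,
\[
|B(R)|\le\exp\int_1^Rh(r)\,dr,\qquad\EE_o\tau_R\le C+\int_1^R\frac{2\,dr}{h(r)} .
\]
\end{lemma}

\begin{proof}
After a change on a countable set, $h$ is lower semicontinuous. By approximation from below and a partition of unity, there is a smooth $\tilde h$ with $0<\tilde h\le h$ and $\int_1^\infty(1/\tilde h-1/h)\le1$. Choose a smooth function $V$ on $(0,\infty)$ with $V'>0$, equal to the Euclidean volume function near $0$ and to $\exp\int_1^r\tilde h$ for $r\ge1$. Define $j$ by $|\mathbb S^{n-1}|\,j^{n-1}=V'$. The metric $dr^2+j(r)^2g_{\mathbb S^{n-1}}$ is smooth and complete, and $|B(r)|=V(r)$.

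On radial functions, $\Delta u=(V'u')'/V'$. So $u(r)=\int_0^r2V/V'$ solves $\frac12\Delta u=1$, and Dynkin's formula gives $\EE_o\tau_R=u(R)$. It remains to note that $V/V'=1/\tilde h$ on $[1,\infty)$.
\end{proof}

\begin{theorem}\label{sharp}
Let $L$ be any growth function satisfying \eqref{hyp}, let $n\ge2$, and let $E\subset(0,\infty)$ be unbounded. There is an $n$-dimensional model manifold with $|B(r)|\le e^{L(r)}$ for all $r$ on which
\[
\liminf_{R\to\infty,\ R\in E}\frac{\tau_R}{\Phi_L(R)}=1\qquad\PP_o\text{-almost surely.}
\]
\end{theorem}

\begin{proof}
We construct $h$ and radii $1=R_0<R_1<\cdots$ inductively, so that $H(r)=\int_1^rh$ satisfies $H\le L$ everywhere and $H(R_k)<L(R_k)$. Let $\eps_k=1/(k+1)$, and suppose that $h$ has been defined on $[1,R_{k-1})$.

Choose $\rho_k>R_{k-1}$ with $L(R_{k-1})<\eps_kL(\rho_k)$. On $[R_{k-1},\rho_k)$, let $h$ be a positive constant so small that $H(\rho_k)\le L(R_{k-1})$. Next choose $R_k\in E$ with $R_k>\rho_k+1$ and
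\[
\int_1^{\rho_k}\frac{2\,dr}{h(r)}\le\eps_k\Phi_L(R_k).
\]
On $[\rho_k,R_k)$ put $h=(1-\eps_k)g_{R_k}$, where $g_{R_k}$ is associated with $L$ as in Section \ref{minimal}. For $\rho_k\le r\le R_k$ we have
\[
H(r)\le L(R_{k-1})+(1-\eps_k)L(r)<L(r),
\]
which completes the induction step.

The manifold given by Lemma \ref{model} satisfies $|B(r)|\le e^{L(r)}$ for all $r$, and
\[
\EE_o\tau_{R_k}\le C+\Bigl(\eps_k+\frac1{1-\eps_k}\Bigr)\Phi_L(R_k).
\]
By Fatou's lemma, the random variable $\liminf_k\tau_{R_k}/\Phi_L(R_k)$ has expectation at most $1$. By Theorem \ref{main}(1), it is almost surely at least $1$, and so is the lower limit along $E$. Both are therefore equal to $1$.
\end{proof}

Together, the two theorems decide which rate functions follow from a given volume bound, outside one borderline case.

\begin{corollary}\label{dichotomy}
Let $L$ be a growth function satisfying \eqref{hyp}, let $\psi\ge0$ be nondecreasing, and put
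\[
\kappa=\liminf_{t\to\infty}\frac{\Phi_L(\psi(t))}t .
\]
If $\kappa>1$, then $\psi$ is an upper rate function on every complete manifold with $|B(r)|\le Ce^{L(r)}$. If $\kappa<1$, then in every dimension $n\ge2$ there is such a manifold on which, $\PP_o$-almost surely, $r_t>\psi(t)$ for arbitrarily large $t$.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{main}(1). If $\kappa<1$, choose $\eps>0$ and $t_j\to\infty$ such that $\psi(t_j)<\rho_j:=\Psi_L((1-\eps)t_j)$. Apply Theorem \ref{sharp} with $E=\{\rho_j\}$. Almost surely, $\tau_{\rho_j}<t_j$ for infinitely many $j$. At such a time $t=\tau_{\rho_j}$ we have $r_t=\rho_j>\psi(t_j)\ge\psi(t)$.
\end{proof}

The volume bounds usually considered in the literature now give the following rates.

\begin{corollary}\label{explicit}
Let $M$ be a complete Riemannian manifold and let $\gamma,D,c>0$. Each of the following volume bounds, assumed for large $r$, implies the stated conclusion almost surely.
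\begin{enumerate}
\item[(1)] If $|B(r)|\le C(\ln r)^\gamma$, then $\limsup r_t/\sqrt{t\ln\ln t}\le\sqrt{\gamma/2}$.
\item[(2)] If $|B(r)|\le Cr^D$, then $\limsup r_t/\sqrt{t\ln t}\le\sqrt D/2$.
\item[(3)] If $|B(r)|\le Ce^{cr^\alpha}$ with $0<\alpha<2$, then
\[
\limsup_{t\to\infty}\frac{r_t^{2-\alpha}}t\le
\begin{cases}c/2,&0<\alpha\le1,\\ c\,\alpha(2-\alpha)/2,&1<\alpha<2.\end{cases}
\]
\item[(4)] If $|B(r)|\le Ce^{cr^2}$, then $r_t=O(e^{ct})$.
\item[(5)] If $|B(r)|\le Ce^{cr^2\ln r}$, then $\ln^+r_t=O(e^{ct})$.
\end{enumerate}
In every dimension $n\ge2$, equality is attained in (1)--(3) on suitable manifolds, and the constant $c$ in the conclusions of (4) and (5) cannot be decreased.
\end{corollary}

\begin{proof}
For (1), (2), and (3) with $\alpha\le1$, we use the concave functions
\[
L=1+\gamma\ln(1+\ln(1+r)),\qquad L=1+D\ln(1+r),\qquad L=c(1+r)^\alpha .
\]
By \eqref{concave}, $\Psi_L(t)$ is asymptotic to $\sqrt{(\gamma/2)\,t\ln\ln t}$, $\frac12\sqrt{Dt\ln t}$ and $(ct/2)^{1/(2-\alpha)}$, respectively. For $1<\alpha<2$ we take $L=1+cr^\alpha$, and \eqref{convex} gives $\Phi_L(R)\sim2R^{2-\alpha}/(c\alpha(2-\alpha))$. Theorems \ref{main}(1) and \ref{sharp} yield the inequalities and the cases of equality.

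For (4) and (5), take $L=1+cr^2$ and $L=1+cr^2\ln^+r$. Apply Theorem \ref{main}(2) with $\omega=\omega_*$, so that $F=L+2L^{2/3}$. Since $1/L-1/F\le2L^{-4/3}$, Lemma \ref{phi}(4) gives
\[
\Phi_F(R)\ge c^{-1}\ln R-O(1)\qquad\text{and}\qquad\Phi_F(R)\ge c^{-1}\ln\ln R-O(1),
\]
respectively. This proves the two bounds. By \eqref{convex}, $\Phi_L(R)$ is asymptotic to $c^{-1}\ln R$ and $c^{-1}\ln\ln R$, respectively. Theorem \ref{sharp} then shows that $c$ is optimal.
\end{proof}

For $L=1+cr^2$, the manifold of Theorem \ref{sharp} has $\phi_1\ge(1-o(1))\Phi_L$. Hence the factor $1+\eps$ in Corollary \ref{grig} cannot be replaced by any number less than $1$.

\begin{remark}
Proposition \ref{finite} is also optimal. Let $\delta(t)>0$ decrease to $0$. Apply Lemma \ref{model} with $h=2^{-k}/R_k$ on $[R_{k-1},R_k)$, where $R_0=1$. The resulting manifold has volume at most $e$. If the $R_k$ increase fast enough, then $\delta(R_k^2)\le4^{-k}$, and $\EE_o\tau_{R_k}\le2^{k+2}R_k^2$ for large $k$. Markov's inequality, the Borel--Cantelli lemma and Proposition \ref{finite} show that almost surely $R_k^2\le\tau_{R_k}\le4^kR_k^2$ for all large $k$. Evaluating at $t=\tau_{R_k}$, we get $\limsup r_t/(\delta(t)\sqrt t)=\infty$.
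\end{remark}

\begin{remark}
The integral tests \eqref{kolm} and \eqref{ktest} cannot be weakened. Recall Kolmogorov's test \cite[Section 4.12]{IM}: for a one-dimensional Brownian motion $\beta$ and a nondecreasing continuous $\varphi\ge1$, the event that $\beta_t\le\sqrt t\,\varphi(t)$ for all large $t$ has probability $1$ or $0$ according as the integral in \eqref{ktest} converges or diverges. On hyperbolic space $\mathbb H^n$, with $c=n-1$, we have $|B(r)|\le Ce^{cr}$ and, starting from $o$,
\[
r_t=\beta_t+\frac c2\int_0^t\coth r_s\,ds\ge\beta_t+\frac{ct}2 .
\]
So the conclusion of Corollary \ref{expo} fails on $\mathbb H^n$ whenever \eqref{ktest} does, as noted in \cite{S}.

Now suppose that \eqref{kolm} fails for an $\omega$ with $\omega(s)\le s^{1/6}$ for large $s$. Put $\varphi(t)=\sqrt2\,\omega(c^2t)$. If the conclusion of Theorem \ref{main}(2) held on $\mathbb H^n$ with $L=1+cr$, then \eqref{linear} would give $\beta_t\le\sqrt t\,(\varphi(t)+1/\varphi(t))$ for all large $t$. This is impossible, because $\varphi+1/\varphi$ is nondecreasing and makes the integral in \eqref{ktest} diverge.

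Thus the first order term in Theorem \ref{main} is optimal for every $L$, and the second order term is optimal for linear $L$. We do not claim that the second order term is optimal for each individual $L$. For general $L$, Theorem \ref{main}(2) gives only a sufficient condition in the borderline case $\kappa=1$ of Corollary \ref{dichotomy}.
\end{remark}

\end{document}
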